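\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}
\newcommand{\cc}{\operatorname{cc}}
\newcommand{\case}[1]{\medskip\noindent{\bf Case #1.}}

\title{{\bf Colouring $2K_2$-free Graphs with a Second\\ Forbidden Induced Subgraph}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the complexity of the chromatic number problem for $(2K_2,H)$-free graphs. Ju and Huang used near optimal colourability to solve it in polynomial time for $H=P_4\vee K_n$, one of the families left open by Dabrowski and Paulusma. We determine the complexity for all graphs $H$ outside two explicit families. In particular, we obtain a dichotomy for all $H$ with no three pairwise nonadjacent vertices: the problem is polynomial time solvable if $\overline H$ is an induced subgraph of $P_7+sK_1$ or $P_4+P_3+sK_1$ for some $s$, and NP-complete otherwise. We also show that the problem is NP-complete for $(P_5,\overline{P_7})$-free graphs and for $(P_5,\overline{P_4+P_3})$-free graphs. So, unless $\mathrm{P}=\mathrm{NP}$, the classifications for $2K_2$ and $P_5$, which agreed in all cases known to Dabrowski and Paulusma, are different.
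\end{abstract}

\section{Introduction}\label{sec:intro}

We consider only finite simple graphs. The path, the cycle and the complete graph with $n$ vertices are written $P_n$, $C_n$ and $K_n$. We use $\overline G$ for the complement of $G$, $G+H$ for the disjoint union, $G\vee H$ for the join, and $rG$ for the union of $r$ disjoint copies of $G$. The graph $T_{h,i,j}$ is a triangle with pendant paths of $h$, $i$ and $j$ edges attached at its three vertices; $T_{1,1,1}$ is the \emph{net}. To \emph{contain} a graph always means to contain it as an induced subgraph, and a graph is \emph{$(H_1,H_2)$-free} if it contains neither $H_1$ nor $H_2$. As usual, $\chi$, $\omega$ and $\alpha$ are the chromatic, clique and stability numbers. The \emph{chromatic number problem} asks whether $\chi(G)\le k$, where both $G$ and $k$ are part of the input.

Kr\'al', Kratochv\'il, Tuza and Woeginger~\cite{KKTW01} classified the complexity of this problem for $H$-free graphs and began its study for $(H_1,H_2)$-free graphs. The second classification is still incomplete; see the survey~\cite{GJPS17}. The cases $H_1=2K_2$ and $H_1=P_5$ are of special interest. For these classes $k$-colouring is polynomial time solvable for each fixed $k$~\cite{HKLSS10}, while the chromatic number problem is NP-complete~\cite{KKTW01}. Dabrowski and Paulusma~\cite{DP18} listed the graphs $H$, infinitely many, for which the complexity on $(2K_2,H)$-free or $(P_5,H)$-free graphs was unknown. They observed that the two lists coincide, and that the two complexities agree in every known case. The known polynomial cases include $H=\overline{P_5}$~\cite{HL15}, and $H=\overline{P_3+P_2}$ and $H=K_n-e$~\cite{ML17}.

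Ju and Huang~\cite{JH23} settled an infinite family from the list for $2K_2$. They call a class \emph{near optimal colourable} if its members satisfy $\chi\le\max\{c,\omega\}$ for a constant $c$. They proved that the $(2K_2,P_4\vee K_n)$-free graphs form such a class, and deduced a polynomial time algorithm by means of the Lov\'asz theta function. Their characterization also shows the limit of this method. If $H$ contains $C_4$, then all graphs $C_5\vee K_n$ are $(2K_2,H)$-free, and the class is not near optimal colourable.

\subsection*{Our Contributions}

We go beyond this limit by different methods. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $H$ be a graph.
\begin{enumerate}[(1)]
\item If $\overline H$ is an induced subgraph of $P_7+sK_1$ or $P_4+P_3+sK_1$ for some $s$, then every $(2K_2,H)$-free graph can be optimally coloured in polynomial time.
\item If $\overline H$ is not an induced subgraph of $P_7+sK_1$, $T_{1,1,1}+P_3+sK_1$ or $T_{0,1,3}+sK_1$ for any $s$, then the chromatic number problem for $(2K_2,H)$-free graphs is NP-complete.
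\end{enumerate}
In particular, if $\alpha(H)\le2$, then the problem is polynomial time solvable in case (1) and NP-complete in all other cases.
\end{theorem}

The algorithmic result of~\cite{JH23} is the case $\overline H=P_4+sK_1$. Theorem~\ref{thm:main} is not a full classification: it does not decide the case in which $\overline H$ contains a triangle and is an induced subgraph of $T_{1,1,1}+P_3+sK_1$ or $T_{0,1,3}+sK_1$.

Neither half of part (1) extends to $P_5$-free graphs. To our knowledge, these are the first graphs $H$ for which the two complexities are shown to differ.

\begin{theorem}\label{thm:p5}
The chromatic number problem is NP-complete for $(P_5,\overline{P_7})$-free graphs and for $(P_5,\overline{P_4+P_3})$-free graphs.
\end{theorem}

We also determine when a nearly optimal colouring can be computed.

\begin{theorem}\label{thm:additive}
Let $\alpha(H)\le2$. If every component of $\overline H$ is a path with at most seven vertices, then for some constant $c$ every $(2K_2,H)$-free graph $G$ can be coloured with at most $\chi(G)+c$ colours in polynomial time. Otherwise no such constant exists unless $\mathrm P=\mathrm{NP}$.
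\end{theorem}

Section~\ref{sec:pre} collects tools for $C_4$-free graphs. Section~\ref{sec:main} gives the reductions and derives the three theorems from one algorithmic statement, Theorem~\ref{thm:key}. That statement is proved in Section~\ref{sec:key}, and Section~\ref{sec:conc} lists open problems.

\section{Preliminaries}\label{sec:pre}

We write $u\sim v$ for adjacency, $N(v)$ for the set of neighbours of $v$, and $N[v]=N(v)\cup\{v\}$. \emph{Nonadjacent} vertices are understood to be distinct. Two vertex sets are \emph{anti-complete} if they are disjoint and no edge joins them. A vertex outside a set is \emph{complete} to it if it is adjacent to all its members, and \emph{mixed} on it if it is adjacent to some but not all of them.

A \emph{clique cover} of $G$ is a family of cliques with union $V(G)$, and $\cc(G)$ is the least size of one. Thus $\cc(G)=\chi(\overline G)$. From now on we take complements and study clique covers of $C_4$-free graphs. We need two known results.

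\begin{theorem}[\cite{Wa80}]\label{thm:wagon}
Every $C_4$-free graph $G$ has $\cc(G)\le\binom{\alpha(G)+1}{2}$.
\end{theorem}

\begin{theorem}[\cite{Fa89,TIAS77}]\label{thm:farber}
A $C_4$-free graph with $n$ vertices has $O(n^2)$ maximal cliques, and they can be listed in polynomial time.
\end{theorem}

Let $G$ be $C_4$-free. The following two facts are immediate.
\begin{enumerate}[(O1)]
\item The common neighbours of two nonadjacent vertices form a clique.
\item If $K$ is a clique and $u\sim v$, then one of $N[u]\cap K$ and $N[v]\cap K$ includes the other.
\end{enumerate}
For cliques $K$ and $P\neq\emptyset$, put $K(P)=\{c\in K:P\subseteq N[c]\}$. By (O2), some $x\in P$ has $N[x]\cap K=K(P)$. We call it a \emph{$K$-lowest} vertex of $P$. If $P$ is a maximal clique, then $K(P)=K\cap P$.

A \emph{spider} of size $m$ consists of a clique $\{c_1,\dots,c_m\}$, its \emph{body}, and a stable set $\{x_1,\dots,x_m\}$ of \emph{feet}, where $c_i\sim x_j$ if and only if $i=j$. Again by (O2):
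\begin{enumerate}[(O3)]
\item[(O3)] Let $m\ge2$, let $A_1,\dots,A_m$ be cliques, and suppose that $c_i\in K(A_j)$ exactly when $i=j$. Then $K$-lowest vertices of $A_1,\dots,A_m$ are the feet of a spider with body $\{c_1,\dots,c_m\}$.
\end{enumerate}
In particular, (O3) applies to every inclusion-minimal family of at least two maximal cliques that covers $K$.

A vertex $v$ \emph{dominates} $u\neq v$ if $N[u]\subseteq N[v]$. Then $v$ can be added to any clique containing $u$, so $\cc(G)=\cc(G-v)$. A graph is \emph{reduced} if no vertex dominates another. In a reduced graph, $N(v)\setminus N[u]\ne\emptyset$ for every edge $uv$. When computing a minimum clique cover in a hereditary class, we may assume that the graph is connected and reduced.

A sequence of vertex tuples $(a_i,b_i,\dots)$ is \emph{homogeneous} if, for any two coordinates $a,b$ (possibly the same), the truth of $a_i=b_j$ and of $a_i\sim b_j$ depends only on whether $i<j$, $i=j$ or $i>j$. By Ramsey's theorem, every sufficiently long sequence has a long homogeneous subsequence. In it, each coordinate is constant, or consists of distinct vertices forming a \emph{clique} or a \emph{stable} set. If the length is at least four, then:
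\begin{enumerate}
\item[(O4)] If $a$ and $b$ are stable coordinates and $i\neq j$, then $a_i$ and $b_j$ are nonadjacent.
\end{enumerate}
Indeed, say $i<j$. If $a_i=b_j$, then $a_1=b_3=a_2$. If $a_i\sim b_j$, then $\{a_1,a_2,b_3,b_4\}$ induces a $C_4$.

The next lemma is of Erd\H{o}s--P\'osa type. The first part of its proof is a weighted form of the theorem of Gy\'arf\'as, Hubenko and Solymosi~\cite{GHS02} on large cliques in dense $C_4$-free graphs. The use of duality follows Alon and Kleitman~\cite{AK92}.

\begin{lemma}\label{lem:ep}
For all $r,t$ there is $p$ with the following property. Let $\mathcal F$ be a family of $t$-element vertex sets in a $C_4$-free graph $G$, with no $r$ pairwise anti-complete members. Then some union of $p$ cliques meets every member of $\mathcal F$.
\end{lemma}

\begin{proof}
Put $\delta=(rt)^{-2}$, $q=4/\delta$ and $\varepsilon=\delta/(2q^2)$. Let $\mu$ be a probability distribution on $\mathcal F$, and let $\nu$ be the distribution of a uniformly chosen vertex of a $\mu$-random member. Among $r$ independent $\mu$-samples some two are not anti-complete, so this happens for two samples with probability at least $r^{-2}$. Hence two independent $\nu$-samples are equal or adjacent with probability at least $\delta$.

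Start with $S=V(G)$ and repeatedly delete a vertex $v$ with $\nu(N[v]\cap S)<\delta/2$. If every vertex were deleted, the probability above would be less than $\sum_v\delta\nu(v)=\delta$. So we stop at some $S\ne\emptyset$. If $\alpha(G[S])<q$, then Theorem~\ref{thm:wagon} covers $S$ by $q^2$ cliques, and one of them has measure at least $\varepsilon$. Otherwise take pairwise nonadjacent $v_1,\dots,v_q\in S$. As $\sum_i\nu(N[v_i])\ge2$, inclusion--exclusion gives $i\neq j$ with $\nu(N[v_i]\cap N[v_j])\ge q^{-2}$, and this set is a clique by (O1). In both cases some clique meets a $\mu$-random member with probability at least $\varepsilon$.

By the minimax theorem, there is a random clique that meets each member of $\mathcal F$ with probability at least $\varepsilon$. Let $W$ be the set of vertices that it contains with probability at least $\varepsilon/t$. Then $W$ meets every member, and $\alpha(G[W])\le t/\varepsilon$. Now apply Theorem~\ref{thm:wagon}.
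\end{proof}

\section{The Main Result}\label{sec:main}

The following statement is proved in Section~\ref{sec:key}.

\begin{theorem}\label{thm:key}
Let $s\ge0$ and $F\in\{P_7+sK_1,\ P_4+P_3+sK_1\}$. A minimum clique cover of a $(C_4,F)$-free graph can be found in polynomial time.
\end{theorem}

We first give the reductions. Parts (a)--(c) below are essentially known~\cite{KKTW01,DP18}; we have not seen part (d) before.

\begin{lemma}\label{lem:hard}
Deciding whether $\cc(G)\le k$ is NP-complete for $C_4$-free graphs $G$ under each one of the following restrictions.
\begin{enumerate}[(a)]
\item Every connected induced subgraph with at most $t$ vertices is a path or some $T_{h,i,j}$, where $t\geq1$ is fixed.
\item $G$ is $T_{0,0,4}$-free, and deleting some clique leaves a disjoint union of copies of $P_3$.
\item $G$ is $(3K_2,T_{0,2,2})$-free.
\item $G$ is $T_{1,1,2}$-free.
\end{enumerate}
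\end{lemma}

\begin{proof}
Computing $\alpha(B)$ for a cubic graph $B$ is NP-hard~\cite{GJ79}.

(a) Subdivide each edge of $B$ exactly $2t$ times, and let $G$ be the line graph of the result. It is $C_4$-free and satisfies (a). Its cliques correspond to stars, so $\cc(G)$ is the vertex cover number of the subdivided graph. This equals $|V(B)|-\alpha(B)+t|E(B)|$.

(b), (c) Let $\Phi$ be a CNF formula with $N$ variables in which no clause contains two opposite literals. The graph $G_\Phi$ has a clique $K$ whose vertices are the clauses, and an induced path $x_jy_jz_j$ for each variable. Here $x_j$ and $z_j$ are the two literals, and each literal is adjacent to the clauses containing it. Let $G'_\Phi$ be obtained by turning $Y=\{y_1,\dots,y_N\}$ into a clique.

In either graph the $2N$ literals form a stable set, so in a cover by $2N$ cliques each clique contains exactly one literal. A clique containing $y_j$ contains no clause, so at most one of $x_j,z_j$ is available for covering clauses. It follows that $\cc=2N$ if and only if $\Phi$ is satisfiable.

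Deleting $K$ or $Y$ leaves a split graph or a forest. So an induced $C_4$ would meet both sets and have the form $cx_jy_jz_j$, which is impossible. Every edge of $G'_\Phi$ meets $K\cup Y$, so $G'_\Phi$ is $3K_2$-free. Finally, if two vertices of the triangle of an induced $T_{h,i,j}$ lie in a clique, then all vertices outside the triangle avoid that clique. Every triangle of $G_\Phi$ has two vertices in $K$, and $G_\Phi-K$ is $P_4$-free, so $G_\Phi$ is $T_{0,0,4}$-free. Every triangle of $G'_\Phi$ has two vertices in $K$ or two in $Y$, and split graphs are $2K_2$-free, so $G'_\Phi$ is $T_{0,2,2}$-free.

(d) Replace each vertex of $B$ by a gadget consisting of a triangle $c_1c_2c_3$, edges $c_ix_i$, and vertices $y_1,y_2,y_3$, where $y_i\sim x_j$ if and only if $i\ne j$. For each edge $e$ of $B$ add a vertex $z_e$ adjacent to one $y$-vertex in each of the two corresponding gadgets, using every $y$-vertex once. The graph $G$ is $C_4$-free. Its only triangles are the $c_1c_2c_3$, and each $y_i$ is adjacent to two of $x_1,x_2,x_3$, so $G$ is $T_{1,1,2}$-free.

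Let $S$ be the stable set of all $x$- and $z$-vertices. A clique avoiding $S$ lies inside one gadget. If a cover has only one clique through each vertex of $S$, and a gadget includes no further clique, then its $x$-vertices must cover its $c$-vertices. Its three $y$-vertices must then be covered with $z$-vertices. Thus, in any cover, the gadgets that pay for no additional clique form a stable set of $B$; here an additional clique through $z_e$ is charged to the gadget it meets. Conversely, any gadget can be covered by its triangle and three edges $x_jy_i$. Hence $\cc(G)=|S|+|V(B)|-\alpha(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is Theorem~\ref{thm:key} in the complement. For (2), put $F=\overline H$ and $t=|V(F)|$. We are done if one of the four classes in Lemma~\ref{lem:hard} is $F$-free, so suppose that each has a member containing $F$.

By (a), every component of $F$ is a path or some $T_{h,i,j}$. By (c), at most two components have an edge. If two do, then one of them is $P_2$ or $P_3$ by (b). The other is $2K_2$-free by (c), and hence is an induced subgraph of the net. If only one does and it is a path, then it has at most seven vertices by (c). If it is $T_{h,i,j}$ with $h\le i\le j$, then $j\le3$ by (b), $i\le1$ by (c), and $h=0$ or $j\le1$ by (d). So it is an induced subgraph of $T_{0,1,3}$ or of the net. This proves (2).

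If $\alpha(H)\le2$, then $F$ is triangle-free. Deleting a triangle vertex from the net leaves $P_4+K_1$, and deleting one from $T_{0,1,3}$ leaves an induced subgraph of $P_7$. So either (1) or (2) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:p5}]
To \emph{expand} a vertex is to replace it by a stable set of copies with the same neighbours. Neither $\overline{P_5}$ nor $P_7$ has two vertices with the same neighbours, so expansion creates neither of them. Since $\overline{P_5}$ contains $C_4$, every expansion of a $C_4$-free graph is $\overline{P_5}$-free.

Let $B$ be a bipartite graph with sides $X,X'$, and let $q\ge1$. It is NP-complete to decide whether some $q$ vertices of $X$ are anti-complete to some $q$ vertices of $X'$; this is the balanced complete bipartite subgraph problem~\cite{GJ79} in the bipartite complement. Take a clique $K=E(B)$ and a stable set $X\cup X'$, and join each $e\in K$ to its two ends. Add adjacent vertices $y$ and $y'$, with $y$ complete to $X$ and $y'$ complete to $X'$. This graph is $C_4$-free. An induced path meets each of $K$ and $\{y,y'\}$ in a subpath with at most two vertices. So an induced $P_7$ would contain $y$, $y'$ and three vertices of $X\cup X'$. All three would be adjacent to $y$ or $y'$, which is impossible.

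Now expand each of $y$ and $y'$ to $q$ copies. In a cover by $|X|+|X'|$ cliques, each clique has exactly one vertex of $X\cup X'$. At least $q$ vertices of $X$ and $q$ of $X'$ share their cliques with these copies, and $K$ must be covered with the remaining vertices. So such a cover exists exactly when the answer for $B$ is yes.

For the second class we use a theorem of Frances and Litman~\cite{FL97}: given binary strings of length $N$ and an integer $w$, it is NP-complete to decide whether some string agrees with each of them in at least $w$ positions. We may assume $1\le w\le N$. Regard each given string as a clause with one literal of every variable, form $G_\Phi$, and expand each clause to $w$ copies. A cover by $2N$ cliques exists exactly when some assignment satisfies at least $w$ literals in every clause. Every induced $P_4$ contains a copy of a clause, and the nonneighbours of this copy induce a graph of maximum degree at most one. So the graph is $(P_4+P_3)$-free.
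\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
Put $F=\overline H$. Suppose that $F$ consists of $r$ paths with at most seven vertices each. A $(C_4,F)$-free graph has no $r$ pairwise anti-complete copies of $P_7$. By Lemma~\ref{lem:ep} and Theorem~\ref{thm:farber}, we can find a bounded number of cliques whose deletion leaves a $P_7$-free graph. Theorem~\ref{thm:key} covers the rest optimally.

Otherwise, by Theorem~\ref{thm:main}, $F$ has a component $F_0$ such that computing $\cc$ is NP-hard for $(C_4,F_0)$-free graphs. This class is closed under disjoint union. An algorithm with additive error $c$, applied to $c+1$ disjoint copies of a graph, covers one copy optimally.
\end{proof}

\section{$(C_4,P_7+sK_1)$-free and $(C_4,P_4+P_3+sK_1)$-free Graphs}\label{sec:key}

Throughout this section $s$ and $F$ are as in Theorem~\ref{thm:key}, and $G$ is $(C_4,F)$-free. The words \emph{bounded}, \emph{many} and \emph{long} refer to constants that depend only on $s$ and on constants fixed earlier. Each argument below passes to a subsequence a bounded number of times, and finally uses a bounded number of terms.

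The plan is to delete a bounded number of cliques so that no $P_4$ remains. The rest is easy to cover, and the difficulty is to decide whether the deleted cliques can be absorbed at no cost. This is NP-complete for the graphs $G_\Phi$ and $G'_\Phi$. Our first lemma excludes the structure found in $G'_\Phi$.

\begin{lemma}\label{lem:bridge}
There is a constant $m$ such that $G$ has no cliques $K,K',A_1,\dots,A_m$ and vertices $c_i\in K$, $d_i\in K'$ satisfying the following: $c_i$ and $d_i$ are nonadjacent, $c_i\in K(A_j)$ exactly when $i=j$, and $d_i\in K'(A_j)$ exactly when $i=j$.
\end{lemma}

\begin{proof}
Suppose that they exist with $m$ large. Let $x_i$ be $K$-lowest and $w_i$ be $K'$-lowest in $A_i$. By (O3), both $(c_i,x_i)$ and $(d_i,w_i)$ form spiders. Both $x_i$ and $w_i$ are adjacent to $c_i$ and $d_i$. By (O2) applied to the edge $x_id_i$, the vertex $d_i$ is nonadjacent to every $c_j$. We may assume that $(c_i,d_i,x_i,w_i)$ is homogeneous.

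Suppose that $x_i\not\sim d_j$ for all $i\ne j$. Then $x_1c_1c_2x_2d_2d_3x_3$ is an induced $P_7$, and the paths $x_1c_1c_2x_2$ and $x_3d_3d_4$ induce a $P_4+P_3$. The vertices $x_j$ with $j\ge5$ are anti-complete to both, so $G$ contains $F$. The same happens if $w_i\not\sim c_j$ for all $i\neq j$.

Reversing the order if necessary, we may therefore assume that $x_i\sim d_j$ for $i<j$. Then $x_i\ne w_i$, and so $x_i\sim w_i$. For $i<j$ we have $w_j\not\sim c_i$, since otherwise $c_ix_id_jw_j$ is an induced $C_4$ by (O4). Hence $w_i\sim c_j$ for $i<j$, and in the same way $x_j\not\sim d_i$. Now $w_2c_2c_1x_1d_4x_3w_3$ is an induced $P_7$, and $x_4c_4c_5x_5$ and $x_1d_3x_2$ induce a $P_4+P_3$. The vertices $x_j$ with $j\ge6$ are anti-complete to both, a contradiction.
\end{proof}

\begin{lemma}\label{lem:extend}
Fix $p$. Let $K_1,\dots,K_p$ be disjoint cliques of $G$ with union $W$. Let $A_1,\dots,A_k$ be nonempty cliques of $G-W$ such that $A_i\cup A_j$ is not a clique for any $i\ne j$. In polynomial time we can find cliques $Q_i\supseteq A_i$ whose union includes $W$, or decide that none exist.
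\end{lemma}

\begin{proof}
Suppose that such cliques exist, and take each $Q_i$ maximal in $G[A_i\cup W]$. For each $a\le p$, choose a minimal set $I_a$ of indices such that the $Q_i$ with $i\in I_a$ cover $K_a$. If $|I_a|\ge2$, then by (O3) the chosen $K_a$-lowest vertices of these cliques form a stable set, so at most $p$ of them lie in $W$. Hence there is a set $E$ of at most $p^2$ indices such that, for every $a$ and every $i\in I_a\setminus E$, some $K_a$-lowest vertex of $Q_i$ lies in $A_i$. For these $a$ and $i$ we have
\[
K_a(A_i)=Q_i\cap K_a .
\]

For $a\neq b$, say that $i$ has an \emph{$\{a,b\}$-conflict} if $K_a(A_i)\cup K_b(A_i)$ is not a clique. Given a set $S_{ab}\subseteq K_b$, say that $i$ \emph{prefers $a$ to $b$} if some $y\in S_{ab}\cap K_b(A_i)$ has a nonneighbour in $K_a(A_i)$. We call $y$ a \emph{witness} for $i$. Choose $S_{ab}$ minimal such that every $i\in I_a\setminus E$ with an $\{a,b\}$-conflict prefers $a$ to $b$. This is possible because $K_b$ has this property. Let $m$ be as in Lemma~\ref{lem:bridge}.

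\begin{claim}\label{clm:small}
$|S_{ab}|\le m$.
\end{claim}
\begin{proof}
Write $S_{ab}=\{y_1,\dots,y_n\}$. By minimality, we may number the cliques so that $j\in I_a\setminus E$ and $y_j$ is the only witness for $j$, for each $j\le n$. By the minimality of $I_a$, there is $c_j\in K_a(A_j)$ lying in no other $K_a(A_l)$ with $l\le n$. The vertex $y_j$ is adjacent to a $K_a$-lowest vertex of $A_j$ and has a nonneighbour in $K_a(A_j)$. So (O2) gives $N[y_j]\cap K_a\subseteq K_a(A_j)$, and thus $y_j\not\sim c_l$ for $l\ne j$.

By (O2) again, at most one $j$ has $y_j\sim c_j$; discard it. For the remaining $j\neq l$ we have $y_l\notin K_b(A_j)$, as otherwise $y_l$ would be a second witness for $j$. Lemma~\ref{lem:bridge} now gives $n-1<m$.
\end{proof}

\begin{claim}\label{clm:both}
At most $m^3$ indices prefer both $a$ to $b$ and $b$ to $a$.
\end{claim}
\begin{proof}
Otherwise $m\geq2$ of them share witnesses $y\in S_{ab}$ and $y'\in S_{ba}$. For each such $i$, take $c_i\in K_a(A_i)$ nonadjacent to $y$, and $d_i\in K_b(A_i)$ nonadjacent to $y'$. For $i\ne j$, no two nonadjacent vertices are both complete to $A_i\cup A_j$, by (O1). Hence $y\sim y'$, $c_i\notin K_a(A_j)$ and $d_i\notin K_b(A_j)$. Also $c_i\not\sim d_i$, or else $c_iy'yd_i$ is an induced $C_4$. This contradicts Lemma~\ref{lem:bridge}.
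\end{proof}

Let $E^*$ consist of $E$ and the indices counted in Claim~\ref{clm:both}, over all pairs $a,b$. For $i\notin E^*$, let $J_i$ be the set of all $a$ such that $i$ prefers $a$ to $b$ whenever it has an $\{a,b\}$-conflict. Then
\[
Q_i'=A_i\cup\bigcup_{a\in J_i}K_a(A_i)
\]
is a clique, and it includes $Q_i\cap K_a$ whenever $i\in I_a$. For $i\in E^*$, let $Q'_i$ be a maximal clique of $G$ including $Q_i$. The cliques $Q_i'$ cover $W$. They are determined by the sets $S_{ab}$, the set $E^*$, and the $Q_i'$ with $i\in E^*$. By Theorem~\ref{thm:farber}, we can try all possibilities for these data in polynomial time.
\end{proof}

An \emph{arm} at a vertex $v$ is an induced path $xyz$ such that $vxyz$ is also an induced path. Note that $s+2$ pairwise anti-complete arms at $v$ yield $P_7+sK_1$: use two arms, $v$, and the middle vertices of the other arms.

\begin{lemma}\label{lem:fewp4}
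If $G$ is connected and reduced, then it does not have many pairwise anti-complete copies of $P_4$.
\end{lemma}

\begin{proof}
This is clear for $F=P_4+P_3+sK_1$, so let $F=P_7+sK_1$.

\begin{claim}\label{clm:mixed}
No vertex is mixed on many pairwise anti-complete copies of $P_3$.
\end{claim}
\begin{proof}
Suppose that $v$ is. If $v$ is not adjacent to the middle of such a path, then the path is an arm at $v$ by (O1), and there are few such paths. So we may assume that the paths are $e_ia_ib_i$, with $v\sim a_i$ and $v\not\sim b_i$. Take $d_i\in N(b_i)\setminus N[a_i]$, and make $(e_i,a_i,b_i,d_i)$ homogeneous. By (O1), $d_i$ is nonadjacent to $v$. So it has at most one neighbour among the $a_j$, and by homogeneity it has none.

If $d_j\sim b_i$ for some $i\ne j$, then one vertex $d_j$ has many arms $b_ia_ie_i$. Hence $d_j\not\sim b_i$ for $i\ne j$, and $d$ is not constant. If $d$ is stable, then by (O4) the paths $a_ib_id_i$ are pairwise anti-complete arms at $v$. If $d$ is a clique, then $a_1va_2b_2d_2d_3b_3$ and the $b_j$ with $j\ge4$ yield $F$.
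\end{proof}

Call a vertex set a \emph{piece} if it induces a connected graph containing $P_4$.

\begin{claim}\label{clm:touch}
No vertex has neighbours in many pairwise anti-complete pieces.
\end{claim}
\begin{proof}
A vertex $v$ that is mixed on a piece is mixed on an induced $P_3$ in it. Indeed, $v$ is mixed on some edge $ab$ of the piece. Either this edge lies in an induced $P_3$, or $a$ and $b$ have the same closed neighbourhood in the piece. In the second case take an induced $P_3$ through $a$, and its copy with $b$ in place of $a$. Then $v$ is mixed on one of the two.

By Claim~\ref{clm:mixed}, we may thus suppose that $v$ is complete to many pairwise anti-complete paths $a_ib_ic_id_i$. Take $t_i\in N(a_i)\setminus N[v]$. By (O1), its only neighbours on all these paths are $a_i$ and possibly $b_i$. So the $t_i$ are distinct, and we may assume that they form a stable set or a clique. In the first case $v$ is mixed on the pairwise anti-complete pieces $\{t_i,a_i,b_i,c_i,d_i\}$, which we have excluded. In the second case each $t_i$ has an arm within its own path. Then $t_1,t_2$ and their arms form an induced $P_8$, and the $d_j$ with $j\ge3$ complete a copy of $F$.
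\end{proof}

By Claim~\ref{clm:touch} and Ramsey's theorem, given many pairwise anti-complete pieces $B_i$ and any vertices $u_i$, we can pass to a long subsequence in which $u_i$ is anti-complete to $B_j$ for all $j\ne i$. We then say that the $u_i$ are \emph{separated}.

\begin{claim}\label{clm:clique}
There do not exist many pairwise anti-complete pieces $B_i$ and separated vertices $u_i\notin B_i$ forming a clique, such that each $u_i$ has a neighbour $x_i\in B_i$.
\end{claim}
\begin{proof}
Suppose otherwise. Take $y_i\in N(x_i)\setminus N[u_i]$ and $z_i\in N(y_i)\setminus N[x_i]$. We may assume that the $y_i$ and the $z_i$ are separated, and that $(u_i,x_i,y_i,z_i)$ is homogeneous. By (O2), no $y_i$ is adjacent to any $u_j$. By (O1), $z_i\not\sim u_i$.

The $y_i$ are distinct, and they do not form a clique, by Lemma~\ref{lem:bridge} with $A_i=\{x_i\}$. So the pieces $B_i\cup\{y_i\}$ are pairwise anti-complete, and Claim~\ref{clm:touch} gives $z_i\not\sim y_j$ for $i\ne j$. If $z_1\not\sim u_2$, then $z_1y_1x_1u_1u_2x_2y_2$ and the $y_j$ with $j\ge3$ yield $F$. The case $z_2\not\sim u_1$ is symmetric. Hence $z_i\sim u_j$ for all $i\ne j$, and (O2) shows that $z$ is stable. But then the paths $z_iy_ix_i$ with $i\ge2$ are pairwise anti-complete arms at $u_1$, a contradiction.
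\end{proof}

Fix a vertex $v$. We prove by induction on $d$ that the number of pairwise anti-complete pieces at distance $d$ from $v$ is bounded in terms of $d$ and $s$. For $d=0$ there is at most one. Given many such pieces $B_i$ with $d\ge1$, choose a vertex $u_i$ at distance $d-1$ from $v$ with a neighbour in $B_i$. We may assume that the $u_i$ are separated, and hence distinct. By Claim~\ref{clm:clique} and Ramsey's theorem, we may assume that they form a stable set. The induction hypothesis then applies to the pieces $B_i\cup\{u_i\}$. Since $G$ is $P_{2s+7}$-free, its diameter is bounded, and the lemma follows.
\end{proof}

The next two lemmas are needed only for $F=P_4+P_3+sK_1$.

\begin{lemma}\label{lem:two}
Let $F=P_4+P_3+sK_1$. There is a constant $M$ such that, if $G$ has $M$ pairwise anti-complete copies of $P_3$, then $G$ has no two spiders of size $M$ with anti-complete bodies.
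\end{lemma}

\begin{proof}
Suppose that the spiders are $(c_i,x_i)$ and $(d_i,w_i)$, and that the paths are $J_i$. Make the tuples $(c_i,x_i,d_i,w_i,J_i)$ homogeneous. The coordinates $x$ and $w$ and the three coordinates of $J$ are stable, so (O4) applies to them.

The paths $J_1$ and $x_2c_2c_3x_3$, together with the $x_j$ for $j\ge4$, cannot yield $F$. So some coordinate $a$ of $J$ has $a_i\sim c_j$ for all $i<j$. By (O1) applied to $c_3$ and $d_4$, we get $a_i\not\sim d_j$ for $i<j$. The paths $a_1c_3a_2$ and $w_4d_4d_5w_5$, together with the $w_j$ for $j\ge6$, cannot yield $F$ either. Hence $c_i\sim w_j$ for $i<j$. Exchanging the spiders and reversing the order gives $x_i\sim d_j$ for $i<j$. Now $c_1x_1d_2w_2$ is an induced $C_4$, a contradiction.
\end{proof}

We use the standard fact that, in a $(P_4,C_4)$-free graph $R$, any two adjacent vertices $u,v$ satisfy $N_R[u]\subseteq N_R[v]$ or $N_R[v]\subseteq N_R[u]$.

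\begin{lemma}\label{lem:dense}
Suppose that we are given a clique $K$ of $G$ such that $R=G-K$ is $P_4$-free and every vertex of $K$ has a neighbour in every induced $P_3$ of $R$. Then a minimum clique cover of $G$ can be found in polynomial time.
\end{lemma}

\begin{proof}
The hypothesis passes to induced subgraphs, so let $G$ be connected and reduced, with at least two vertices. Write $T(v)=N(v)\cap K$. If $u,v\in R$ are distinct and $N_R[u]\subseteq N_R[v]$, then $u$ has a neighbour in $K$ that is nonadjacent to $v$. So $T(v)\subsetneq T(u)$ by (O2).

Let $C$ be a component of $R$. It has a vertex $y$ with $N_R[y]=C$. A vertex of $T(y)$ would dominate $y$, so $T(y)=\emptyset$ and $C\neq\{y\}$. Each $x\in C\setminus\{y\}$ has $T(x)\ne\emptyset$, and therefore has a nonneighbour in $C$. For nonadjacent $x,z\in C$, the hypothesis and (O1) show that $T(x)$ and $T(z)$ partition $K$. In particular, $C$ has no stable set of size three. If $u,v\in C\setminus\{y\}$ were adjacent, say with $N_R[u]\subseteq N_R[v]$, then a nonneighbour $z\in C$ of $v$ would give $T(u)=K\setminus T(z)=T(v)$, which is impossible. So $C$ is a $P_3$.

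Thus $G=G_\Phi$ for a formula $\Phi$ in which every clause contains all $N$ variables. We have $\cc(G)=2N$ if $\Phi$ is satisfiable, and $\cc(G)=2N+1$ otherwise. Each clause excludes exactly one assignment. So it suffices to test any $\min\{2^N,|K|+1\}$ assignments.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
We may assume that $G$ is connected and reduced. By Lemmas~\ref{lem:fewp4} and~\ref{lem:ep}, there are a constant $p$ and disjoint cliques $K_1,\dots,K_p$, with union $W$, such that $R=G-W$ is $P_4$-free. We find them by trying all $p$-tuples of maximal cliques.

If $xyz$ is an induced path in $R$, then $N_R[x]\cup N_R[z]\subseteq N_R[y]$. It follows that:
\begin{equation}\label{eq:middle}
\text{two induced copies of $P_3$ in $R$ with nonadjacent middle vertices are anti-complete.}
\end{equation}
Let $L_1,\dots,L_k$ be the maximal cliques of $R$, and put $Z_i=\{x:N_R[x]=L_i\}$. The sets $Z_i$ are pairwise anti-complete. They are nonempty, since $Z_i$ contains any vertex of $L_i$ with the smallest closed neighbourhood in $R$.

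For the analysis, fix a minimum clique cover $\mathcal Q$ of $G$ that consists of maximal cliques. If only one member of $\mathcal Q$ meets $Z_i$, we call that member \emph{regular} and denote it by $Q_i$. Then $Z_i\subseteq Q_i\cap R\subseteq L_i$.

\begin{claim}\label{clm:light}
At most $2p$ members of $\mathcal Q$ are not regular. Every clique of $R$ is covered by at most $p+1$ members of $\mathcal Q$.
\end{claim}
\begin{proof}
We have $|\mathcal Q|\le k+p$, and each member meets at most one $Z_i$. So at most $p$ of the $Z_i$ meet two members, and at least $k-p$ members are regular. By (O3), a minimal subfamily of size at least two covering a clique of $R$ gives a spider of the same size with body in $R$. At most $p$ of its feet lie in $W$, and at most one lies in the $P_4$-free graph $R$.
\end{proof}

Let $M\ge s+5$ be a constant, large enough for Lemma~\ref{lem:two} if $F=P_4+P_3+sK_1$. Call $c\in W$ \emph{rich} if it has $M$ pairwise anti-complete arms in $R$.

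\begin{claim}\label{clm:robust}
There is a subfamily $\mathcal U\subseteq\mathcal Q$ of bounded size, containing all members that are not regular, whose union $U$ has the following property. Every $c\in W\setminus U$ is rich, or lies in a regular $Q_i$ and is complete to $L_i\setminus U$.
\end{claim}
\begin{proof}
Call $c\in W$ \emph{blocked} if it is not rich, all members of $\mathcal Q$ containing it are regular, and it has a nonneighbour in $L_i$ whenever $c\in Q_i$. Only blocked vertices need attention.

Let $c$ be blocked, let $c\in Q_i$, and let $y\in L_i$ be nonadjacent to $c$. Then $y\notin Z_i$. Take $x\in Z_i$ and $z\in N_R(y)\setminus L_i$. By (O1), $xyz$ is an arm at $c$. If $x'y'z'$ is obtained likewise from another $Q_{i'}$ containing $c$, then $y\not\sim x'$ and $y'\not\sim x$ by (O1). As $R$ is $P_4$-free, $y$ and $y'$ are nonadjacent. By~\eqref{eq:middle}, a blocked vertex therefore lies in fewer than $M$ members of $\mathcal Q$.

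For each blocked $c$, fix one such clique $Q(c)$ and one such arm, with middle vertex $y(c)$, choosing $N_R[y(c)]$ as small as possible for this clique. Put
\[
Y(c)=\{u\in R:N_R[u]\supseteq N_R[y(c)]\}.
\]
This is a clique, and if $Q(c)=Q_i$, it contains all nonneighbours of $c$ in $L_i$.

Initially let $\mathcal U$ consist of the members that are not regular. While some blocked $c\notin U$ has $Y(c)\not\subseteq U$, choose one with $|N_R[y(c)]|$ minimum. Add to $\mathcal U$ the clique $Q(c)$ and at most $p+1$ members of $\mathcal Q$ covering $Y(c)$. When this process stops, $U$ has the required property. It remains to bound the number of steps.

Suppose that many vertices $c_1,c_2,\dots$ are chosen, in this order, with arms $x_jy_jz_j$. Let $j<l$. We cannot have $N_R[y_l]\supseteq N_R[y_j]$, since then $Y(c_l)\subseteq Y(c_j)$. We cannot have $N_R[y_l]\subsetneq N_R[y_j]$, by the choice of $c_j$. So $y_j$ and $y_l$ are nonadjacent, and the arms are pairwise anti-complete by~\eqref{eq:middle}.

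We have $c_l\notin Q(c_j)$ for $l>j$, and each $c_j$ lies in fewer than $M$ members of $\mathcal Q$. Passing to a subsequence, we may thus assume that all $c_j$ lie in one $K_a$, that $c_l\in Q(c_j)$ exactly when $l=j$, and that $(c_j,x_j,y_j,z_j)$ is homogeneous. By (O3), $K_a$-lowest vertices $w_j\in Q(c_j)$ form a stable set. After discarding at most $p$ indices, they all lie in $R$, and then $w_j\sim y_j$. By (O2), $y_j$ is nonadjacent to every $c_l$.

If $c_l$ were adjacent to $x_j$ or $z_j$ for some $j\ne l$, then homogeneity and (O1) would make one of the chosen vertices rich. So there are no such edges. Hence $z_1y_1x_1c_1c_2x_2y_2z_2$ and the $y_j$ with $j\ge3$ yield $P_8+sK_1$, which contains $F$. This is a contradiction.
\end{proof}

The conclusion of Claim~\ref{clm:robust} remains true if we add a bounded number of members of $\mathcal Q$ to $\mathcal U$. We now show how to compute a minimum clique cover from a suitable $\mathcal U$.

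\case{1} No vertex is rich.

Let $I=\{i:Z_i\not\subseteq U\}$, so that $\mathcal Q\setminus\mathcal U=\{Q_i:i\in I\}$. The cliques $A_i=L_i\setminus U$ with $i\in I$ cover $R-U$. No two of them have a clique as their union, because $Z_i\subseteq A_i$. By Claim~\ref{clm:robust}, the cliques
\[
A_i\cup\{c\in Q_i\cap W: c\text{ is complete to }A_i\}\qquad(i\in I)
\]
cover $W\setminus U$. So Lemma~\ref{lem:extend}, applied to the $A_i$ and the cliques $K_a\setminus U$, finds $|I|$ cliques covering $G-U$. Together with $\mathcal U$ they form a minimum clique cover of $G$.

\case{2} Some vertex is rich.

Then $G$ contains $P_7+sK_1$, so $F=P_4+P_3+sK_1$. Moreover, $G$ has $M$ pairwise anti-complete copies of $P_3$.

\begin{claim}\label{clm:single}
We can add a bounded number of members of $\mathcal Q$ to $\mathcal U$ so that $W\setminus U$ is a clique.
\end{claim}
\begin{proof}
It suffices to treat each pair $K_a,K_b$ separately. By (O2), we can order $K_a$ as $v_1,\dots,v_n$ so that the sets $N(v_i)\cap K_b$ increase with $i$. Let $j\geq0$ be largest such that fewer than $M$ members of $\mathcal Q$ cover $\{v_1,\dots,v_j\}$, and add those members. If $j=n$, we are done.

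Otherwise $\{v_1,\dots,v_{j+1}\}$ includes the body of a spider of size $M$, by (O3), and it is anti-complete to $B=K_b\setminus N(v_{j+1})$. By Lemma~\ref{lem:two} and (O3), fewer than $M$ members of $\mathcal Q$ cover $B$. Add them as well. What remains of $K_a\cup K_b$ is a clique.
\end{proof}

\begin{claim}\label{clm:rich}
Every rich vertex has a neighbour in every induced $P_3$ of $R$.
\end{claim}
\begin{proof}
Let $x_jy_jz_j$, for $j\le M$, be pairwise anti-complete arms at $c$ in $R$. Suppose that $J$ is an induced $P_3$ of $R$ that is anti-complete to $c$. A vertex $u\in J$ that is not anti-complete to the $j$th arm lies in $N_R[y_j]$. If this holds for two indices $j$ and $l$, then $N_R[u]\supseteq N_R[y_j]\cup N_R[y_l]$. So $x_j$ and $x_l$ are common neighbours of $u$ and $c$, contrary to (O1).

Thus $J$ is anti-complete to all but at most three arms, say to the first $s+2$. Then $y_1x_1cx_2$, $J$ and $y_3,\dots,y_{s+2}$ induce $F$, a contradiction.
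\end{proof}

Put $K=W\setminus U$. If $c\in K$ is not rich, take $i$ as in Claim~\ref{clm:robust}. Then $Z_i\cap U=\emptyset$, and since $K$ is a clique, $c$ dominates each vertex of $Z_i$ in $G-U$. Delete from $G-U$ all vertices of $K$ that dominate a vertex of $R-U$. By Claim~\ref{clm:rich}, Lemma~\ref{lem:dense} applies to the remaining graph. This gives a minimum clique cover of $G-U$, which has at most $|\mathcal Q|-|\mathcal U|$ members. Together with $\mathcal U$ it is a minimum clique cover of $G$.

\medskip
Both procedures use only $\mathcal U$, and not $\mathcal Q$. By Theorem~\ref{thm:farber}, there are polynomially many candidates for $\mathcal U$. The algorithm runs both procedures on each candidate, abandons a run if a required hypothesis fails, and returns the smallest clique cover found.
\end{proof}

\section{Conclusions}\label{sec:conc}

Theorem~\ref{thm:main} solves the problem of Dabrowski and Paulusma for $(2K_2,H)$-free graphs whenever $\overline H$ is triangle-free. For general $H$ it leaves the following.

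\begin{problem}
Determine the complexity of the chromatic number problem for $(2K_2,H)$-free graphs when $\overline H$ contains a triangle and is an induced subgraph of $T_{1,1,1}+P_3+sK_1$ or $T_{0,1,3}+sK_1$.
\end{problem}

These classes include the complements of all triangle-free graphs, so an algorithm for them must also solve the maximum matching problem in triangle-free graphs.

For $P_5$-free graphs and $\alpha(H)\le2$, Theorems~\ref{thm:main} and~\ref{thm:p5} give NP-completeness in all cases except those in the next question.

\begin{problem}
Is the chromatic number problem for $(P_5,H)$-free graphs polynomial time solvable whenever $\overline H$ is an induced subgraph of $P_6+sK_1$, $P_4+P_2+sK_1$ or $2P_3+sK_1$?
\end{problem}

Finally, the exponent in Theorem~\ref{thm:key} depends on $s$ through Ramsey's theorem. We do not know whether it can be made independent of $s$.

\begin{thebibliography}{99}

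\bibitem{AK92} N.~Alon and D.~J.~Kleitman. Piercing convex sets and the Hadwiger--Debrunner $(p,q)$-problem. \emph{Advances in Mathematics}, 96:103--112, 1992.

\bibitem{DP18} K.~K.~Dabrowski and D.~Paulusma. On colouring $(2P_2,H)$-free and $(P_5,H)$-free graphs. \emph{Information Processing Letters}, 134:35--41, 2018.

\bibitem{Fa89} M.~Farber. On diameters and radii of bridged graphs. \emph{Discrete Mathematics}, 73:249--260, 1989.

\bibitem{FL97} M.~Frances and A.~Litman. On covering problems of codes. \emph{Theory of Computing Systems}, 30:113--119, 1997.

\bibitem{GJ79} M.~R.~Garey and D.~S.~Johnson. \emph{Computers and Intractability}. W.~H.~Freeman, 1979.

\bibitem{GJPS17} P.~A.~Golovach, M.~Johnson, D.~Paulusma and J.~Song. A survey on the computational complexity of coloring graphs with forbidden subgraphs. \emph{Journal of Graph Theory}, 84:331--363, 2017.

\bibitem{GHS02} A.~Gy\'arf\'as, A.~Hubenko and J.~Solymosi. Large cliques in $C_4$-free graphs. \emph{Combinatorica}, 22:269--274, 2002.

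\bibitem{HKLSS10} C.~T.~Ho\`ang, M.~Kami\'nski, V.~Lozin, J.~Sawada and X.~Shu. Deciding $k$-colorability of $P_5$-free graphs in polynomial time. \emph{Algorithmica}, 57:74--81, 2010.

\bibitem{HL15} C.~T.~Ho\`ang and D.~A.~Lazzarato. Polynomial-time algorithms for minimum weighted colorings of $(P_5,\overline{P_5})$-free graphs and similar graph classes. \emph{Discrete Applied Mathematics}, 186:106--111, 2015.

\bibitem{JH23} Y.~Ju and S.~Huang. Near optimal colourability on hereditary graph families. arXiv preprint, 2023.

\bibitem{KKTW01} D.~Kr\'al', J.~Kratochv\'il, Zs.~Tuza and G.~J.~Woeginger. Complexity of coloring graphs without forbidden induced subgraphs. In \emph{WG 2001}, Lecture Notes in Computer Science 2204, pages 254--262, 2001.

\bibitem{ML17} D.~S.~Malyshev and O.~O.~Lobanova. Two complexity results for the vertex coloring problem. \emph{Discrete Applied Mathematics}, 219:158--166, 2017.

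\bibitem{TIAS77} S.~Tsukiyama, M.~Ide, H.~Ariyoshi and I.~Shirakawa. A new algorithm for generating all the maximal independent sets. \emph{SIAM Journal on Computing}, 6:505--517, 1977.

\bibitem{Wa80} S.~Wagon. A bound on the chromatic number of graphs without certain induced subgraphs. \emph{Journal of Combinatorial Theory, Series B}, 29:345--346, 1980.

\end{thebibliography}

\end{document}
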